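\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\GALI}{\mathrm{GALI}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Generalized Alignment Index (GALI) on Arbitrary Invariant Tori:
Decay Laws without Small Divisor Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Generalized Alignment Indices (GALIs) are used to find the dimension of
the torus on which a regular orbit lies. The power laws behind this method
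were derived by neglecting the motion normal to the torus and its coupling to
the motion along it. We take both into account. For any invariant torus of a
$C^2$ Hamiltonian, and for almost every shift of the normal frequencies and of
the twist, we prove that either the torus has a positive Lyapunov exponent or
the power laws hold in probability. No Diophantine, Melnikov or reducibility
condition is needed, and the bounds are uniform in time and in the frequency.
For unstable tori we obtain a new law, from which their dimension can also be
read. For an individual elliptic torus we give a sharp condition under which
the power laws hold at all times. When it is violated, the GALIs can report a
wrong dimension even for an analytic system with Diophantine frequencies.
\end{abstract}

\section{Introduction and Basic Concepts}
\label{sect:intro}

The nature of an orbit is usually decided by following small deviations from
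it. Their growth rates are the Lyapunov exponents (LEs)
$\lambda_1\ge\dots\ge\lambda_{2N}$ \cite{O68,BGGS80}, where $N$ is the number
of degrees of freedom. The LEs converge slowly, and they do not distinguish
between different kinds of regular motion. The Smaller Alignment Index (SALI)
\cite{S01} and the Generalized Alignment Index \cite{SBA07} use instead the
directions of several deviation vectors $w_j(t)$. The index of order $k$ is
\begin{equation}\label{eq:gali}
\GALI_k(t)=\frac{\|w_1(t)\wedge\dots\wedge w_k(t)\|}{|w_1(t)|\cdots|w_k(t)|},
\qquad 2\le k\le 2N .
\end{equation}
The $\GALI_2$ is equivalent to the SALI. We put $\GALI_0=\GALI_1=1$.

The review of Skokos and Manos \cite{SM16} is built around two laws. When
$\lambda_1>0$,
\begin{equation}\label{eq:explaw}
\GALI_k(t)\propto\exp\{-[(\lambda_1-\lambda_2)+\dots+(\lambda_1-\lambda_k)]t\}.
\end{equation}
For regular motion on an $s$-dimensional torus \cite{CB06,SBA08},
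\begin{equation}\label{eq:powerlaw}
\GALI_k(t)\propto t^{-p_k},\qquad
p_k=\begin{cases}0&\text{if }k\le s,\\ k-s&\text{if }s<k\le 2N-s,\\
2(k-N)&\text{if }2N-s<k\le 2N.\end{cases}
\end{equation}
Later studies treated periodic orbits \cite{MSA12}, the numerical values of
the constant indices \cite{MMS20}, and the decay rates for chaotic orbits
\cite{SLA26}.

On the exponential scale, (\ref{eq:explaw}) follows from Oseledec's theorem.
The status of (\ref{eq:powerlaw}) is different. Its derivation in
\cite{SBA08} uses action--angle variables in which the $N-s$ transverse
frequencies vanish identically, so that transverse deviations stay constant
and do not act on the others. In a real system they obey a linear equation
with quasiperiodic coefficients, which both drives and is driven by the
remaining deviations. KAM theory can remove this coupling, but it requires
high smoothness, Diophantine and Melnikov conditions, and the reducibility of
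the normal equation to constant coefficients (see e.g.\ \cite{LV11}).
Reducibility can fail even for analytic equations with Diophantine frequencies
\cite{E92}. We know of no earlier proof of (\ref{eq:powerlaw}) that does
without these assumptions. As we shall see, the law is not always true.

Our model is a general $C^2$ Hamiltonian with an invariant torus of dimension
$s$, $1\le s\le N$. As is customary in KAM theory, we assume that near the
torus there are canonical coordinates
$(\theta,I,z)\in\T^s\times\R^s\times\R^{2m}$, $m=N-s$, in which the torus is
$\{I=0,\ z=0\}$ and carries the motion $\dot\theta=\omega$. Then
\begin{equation}\label{eq:H}
H=\omega\cdot I+\tfrac12 I^TA(\psi)I+z^TB(\psi)I+\tfrac12 z^TS(\psi)z
+o(|I|^2+|z|^2),
\end{equation}
where $A$, $B$, $S$ are continuous and $A$, $S$ are symmetric. For autonomous
systems $\psi=\theta$. We also allow periodic or quasiperiodic time
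dependence, in which case $\psi$ includes the phases of the forcing. In either
case $\psi$ follows a linear flow $\psi_t$ on a torus. Its frequencies are
rationally independent and otherwise arbitrary.

We embed $H$ in the family
\begin{equation}\label{eq:family}
H_{\eps,\eta}=H+\tfrac{\eps}{2}|z|^2+\tfrac{\eta}{2}|I|^2 ,
\end{equation}
all of whose members have the same torus with the same motion on it. The
parameter $\eps$ shifts the normal frequencies, and $\eta$ shifts the twist.

In Sect.~\ref{sect:linear} we express the GALIs through the linearized flow.
Section~\ref{sect:tori} contains the main result, Theorem~\ref{th:main}, which
gives the behavior of the indices for almost every $(\eps,\eta)$ on both
stable and unstable tori. Individual elliptic tori are treated in
Sect.~\ref{sect:elliptic}, where we also show that ``almost every'' cannot be
dropped. Section~\ref{sect:appl} applies the results to the determination of
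a torus' dimension, and Sect.~\ref{sect:summary} summarizes them.

\section{The GALI and the Linearized Flow}
\label{sect:linear}

\subsection{Reduction to Singular Values}

Let $\sigma_1(M)\ge\sigma_2(M)\ge\dots$ denote the singular values of a matrix
$M$. The link between these and the growth of volumes is classical
\cite{BGGS80}. We need it at a fixed time, for the random orthonormal initial
vectors that are used in practice.

\begin{lemma}\label{lem:frame}
Let $M$ be an invertible $2N\times2N$ matrix, and let $w_1,\dots,w_k$ be a
uniformly distributed orthonormal frame. Let $\GALI_k$ be the index of
$Mw_1,\dots,Mw_k$, and put $\Sigma_k=\sigma_1\cdots\sigma_k/\sigma_1^k$. There
are $C,\gamma>0$, depending only on $N$, such that
\[
\Prob\big(\GALI_k/\Sigma_k\notin[R^{-1},R]\big)\le CR^{-\gamma},\qquad R\ge1 .
\]
\end{lemma}

\begin{proof}
The distribution of the frame is rotation invariant, so we may take
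$M=\diag(\sigma_j)$. Let $Q$ have columns $w_j$, and let $Q'$ be its top
$k\times k$ block. The numerator of (\ref{eq:gali}) lies between
$\sigma_1\cdots\sigma_k|\det Q'|$ and $\sigma_1\cdots\sigma_k$. Also
$\sigma_1|Q_{1j}|\le|Mw_j|\le\sigma_1$. Hence
\[
|\det Q'|\le \GALI_k/\Sigma_k\le |Q_{11}\cdots Q_{1k}|^{-1}.
\]
The matrix $Q$ is distributed as $G(G^TG)^{-1/2}$, with $G$ standard Gaussian.
Thus $|\det Q'|$ is distributed as $|\det G'|/\det(G^TG)^{1/2}$, where $G'$ is
the top block of $G$. Here $|\det G'|$ is a product of $k$ $\chi$-distributed
variables, which have bounded densities, and $\det(G^TG)$ has finite mean. So
$1/|\det Q'|$ has a power tail. The case $k=1$ gives the same for each
$1/|Q_{1j}|$.
\end{proof}

The GALIs may be computed in any coordinates, for instance Cartesian ones.
Passing to $(\theta,I,z)$ multiplies the linearized flow on both sides by
matrices that are bounded together with their inverses. This changes the
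singular values by bounded factors only, so we work in the coordinates of
(\ref{eq:H}).

\subsection{The Linearized Flow along a Torus}

Write a deviation vector as $w=(\alpha,z,\xi)$, with components along
$\theta$, $z$ and $I$. Let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ be the
symplectic matrix of $\R^{2m}$. The variational equations of
(\ref{eq:family}) along the torus are
\begin{equation}\label{eq:var}
\dot\alpha=(A+\eta)\xi+B^Tz,\qquad \dot z=J\big[(S+\eps)z+B\xi\big],\qquad
\dot\xi=0,
\end{equation}
with coefficients evaluated at $\psi_t$. Let $\Phi=\Phi_\eps(t,\psi)$ be the
fundamental matrix of the normal equation $\dot z=J(S+\eps)z$. Since
$\Phi^{-1}J=J\Phi^T$, variation of constants gives the fundamental matrix of
(\ref{eq:var}) in the triangular form familiar from KAM theory
\cite{LGJV05,LV11}:
\begin{equation}\label{eq:M}
M=\begin{pmatrix}1&v^T&T\\0&\Phi&\Phi Jv\\0&0&1\end{pmatrix},
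\end{equation}
where
\begin{equation}\label{eq:vT}
v(t)=\int_0^t\Phi^TB\,d\tau,\qquad
T(t)=\eta t+\int_0^t\big(A+\dot v^TJv\big)\,d\tau .
\end{equation}
The LEs of $M$ are those of $\Phi$ together with $2s$ zeros.

The next lemma shows that $v$ need not be bounded for (\ref{eq:powerlaw}) to
hold. It may grow like $\sqrt t$.

\begin{lemma}\label{lem:block}
Let $t\ge1$ and let $M$ be a symplectic matrix of the form (\ref{eq:M}).
Suppose that $K\ge1$ bounds the four numbers
\begin{equation}\label{eq:four}
\|\Phi\|,\qquad \|v\|/\sqrt t,\qquad \|T\|/t,\qquad t\|T^{-1}\| .
\end{equation}
Then, up to a factor $5K^4$, the first $s$ singular values of $M$ equal $t$,
the last $s$ equal $1/t$, and the others equal $1$. In particular, $\Sigma_k$
equals $t^{-p_k}$ up to a factor $(5K^4)^{2k}$.
\end{lemma}

\begin{proof}
Clearly $\sigma_1\le4K^2t$. Since $T$ is a submatrix of $M$, we have
$\sigma_s\ge t/K$. On the subspace $\alpha+v^Tz+T\xi=0$, of codimension $s$,
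we have $|\xi|\le2K^2t^{-1/2}|w|$, and so
\[
|Mw|\le\|\Phi\||z|+(\|\Phi\|\|v\|+1)|\xi|\le5K^4|w| .
\]
Thus $\sigma_{s+1}\le5K^4$. The remaining bounds follow from the symplectic
relation $\sigma_j\sigma_{2N+1-j}=1$.
\end{proof}

\section{Behavior of the GALI for Motion on Invariant Tori}
\label{sect:tori}

We choose $\eps,\eta\in[-1,1]$, the initial phase $\psi$, and the initial
orthonormal frame independently and uniformly. Other ranges of $\eps$ and
$\eta$ are covered by replacing $H$ with another member of its family. For
$0\le r\le m$, let $Z_r$ be the set of $\eps\in[-1,1]$ for which the torus has
exactly $r$ positive LEs. These sets partition $[-1,1]$.

A family $X_t\ge0$, $t\ge1$, of random variables is \emph{tight on $Z_r$} if
\[
\sup_{t\ge1}\Prob(\eps\in Z_r,\ X_t>R)\to0\qquad\text{as }R\to\infty .
\]
We write $X_t\asymp Y_t$ when $X_t/Y_t$ and $Y_t/X_t$ are both tight.

\begin{theorem}\label{th:main}
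Let $H$ be any Hamiltonian of the form (\ref{eq:H}).

(a) \emph{Tori with vanishing LEs.} For all $t\ge1$, $R\ge1$ and
$2\le k\le2N$,
\begin{equation}\label{eq:maina}
\Prob\big(\eps\in Z_0,\ \ t^{p_k}\GALI_k(t)\notin[R^{-1},R]\big)\le CR^{-\gamma}.
\end{equation}
Here $\gamma>0$ depends only on $N$. The constant $C$ depends only on $N$ and
on the suprema of the norms of $A$, $B$, $S$, of the Jacobian of the change of
coordinates, and of its inverse.

(b) \emph{Unstable tori.} On $Z_r$ with $r\ge1$, the singular values of $M(t)$
satisfy
\begin{equation}\label{eq:center}
\sigma_j\asymp\begin{cases}t&\text{if }r<j\le r+s,\\
1&\text{if }r+s<j\le2N-r-s,\\ 1/t&\text{if }2N-r-s<j\le2N-r.\end{cases}
\end{equation}
Consequently, for $r\le k\le2N-r$,
\begin{equation}\label{eq:mainb}
\GALI_k(t)\asymp t^{q_k}\,\frac{\sigma_1\cdots\sigma_r}{\sigma_1^{k}},\qquad
q_k=\min\{k-r,\ s,\ 2N-r-k\}.
\end{equation}
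\end{theorem}

The constants in (a) do not depend on the frequencies or on any modulus of
continuity. For example, if $S$ is any continuous function times the identity,
then $Z_0=[-1,1]$, and (a) applies whether or not the normal rotation is
reducible. In (b) we have $t^{-1}\ln\sigma_j\to\lambda_j$, so (\ref{eq:mainb})
refines (\ref{eq:explaw}) by a power of $t$ that depends on the dimension of
the torus.

The proof estimates the four numbers (\ref{eq:four}). The first three are
controlled by replacing $\eps$ with a complex number $\zeta=\eps+iy$, $y\ge0$.
Let $E_\pm\subset\C^{2m}$ be the eigenspaces of the Hermitian matrix $iJ$ for
the eigenvalues $\pm1$, each of dimension $m$, and put $h(z)=z^*iJz$. Direct
differentiation shows that
\begin{equation}\label{eq:energy}
\dot z=J[(S+\zeta)z+f]\quad\Longrightarrow\quad
\frac{d}{dt}h(z)=2y|z|^2+2\im(z^*f).
\end{equation}

\subsection{The Normal Motion}

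The idea that vanishing LEs force bounded behavior for almost every value of a
spectral parameter is due to Kotani \cite{K84}. It was extended to matrix
equations by Kotani and Simon \cite{KS88}, and to linear Hamiltonian systems
and symplectic cocycles in \cite{JNO00,X19}. The following lemma belongs to
this theory. We prove it because we need a bound that is uniform in time and
allows some LEs to be positive.

\begin{lemma}\label{lem:kotani}
For $0\le r<m$ and all $t>0$,
\[
\int_{Z_r}\E_\psi\,\sigma_{r+1}\big(\Phi_\eps(t,\psi)\big)\,d\eps\le C,
\]
where $C$ depends only on $m$ and $\sup\|S\|$.
\end{lemma}

\begin{proof}
\emph{Step 1: the exponents at complex parameters.} For $0\le j\le m$ let
\[
L_j(\zeta)=\lim_{t\to\infty}t^{-1}\E_\psi\ln\big[\sigma_1\cdots\sigma_j\big]
\big(\Phi_\zeta(t,\psi)\big).
\]
Along $t=2^l$ this is a decreasing limit of subharmonic functions, so $L_j$ is
subharmonic on $\C$, as in \cite{CS83}. Since $\Phi_\zeta$ is complex
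symplectic, $0\le L_j\le j(\sup\|S\|+|\zeta|)$.

By the Riesz decomposition \cite{R95}, on the disc $|\zeta|<3$ the function
$L_j$ is the logarithmic potential of a positive measure plus a harmonic
function. The mass of the measure, and the gradient of the harmonic function
on $|\zeta|\le2$, are bounded in terms of $\sup_{|\zeta|\le4}L_j$. For every
$\zeta'\in\C$,
\[
\int_\R\Big|\ln\frac{|\eps+iy-\zeta'|}{|\eps-\zeta'|}\Big|\,d\eps
=\pi\big||y-\im\zeta'|-|\im\zeta'|\big|\le\pi y .
\]
Hence $\int_{-1}^1|L_j(\eps+iy)-L_j(\eps)|\,d\eps\le Cy$ for $0<y\le1$. The
function $\ell=L_m-L_r$ vanishes on $Z_r$, and therefore
\begin{equation}\label{eq:ell}
\int_{Z_r}\ell(\eps+iy)\,d\eps\le Cy .
\end{equation}

\emph{Step 2: a slowly growing family of solutions.} Fix $\psi$,
$|\eps|\le1$, $0<y\le1$ and a long time $t_*>t$. Let $X(0)$ have as columns
the last $m-r$ right singular vectors of the restriction of
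$\Phi_\zeta(t_*,\psi)$ to $E_+$. Put
\[
X(\tau)=\Phi_\zeta(\tau,\psi)X(0),\qquad G=X^*iJX,\qquad
\kappa=\tr(G^{-1}X^*X).
\]
We have $G(0)=1$ and, as in (\ref{eq:energy}), $\dot G=2yX^*X$. Thus $G$ is
increasing and $\frac{d}{d\tau}\ln\det G=2y\kappa$. Since $G\le X^*X$, and
restriction does not increase singular values,
\begin{equation}\label{eq:kappa}
y\int_0^{t_*}\kappa\,d\tau\le\sum_{j=r+1}^m\ln\sigma_j\big(\Phi_\zeta(t_*,\psi)\big).
\end{equation}
Moreover $X^TJX=0$, because this holds for vectors in $E_+$ and is preserved
by the flow.

\emph{Step 3: return to the real parameter.} Let $Y=XG^{-1/2}$, so that its
Frobenius norm satisfies $\|Y\|_F^2=\kappa$. Put
$u=y\int_\tau^{\tau+t}\kappa$. Then
\[
\Phi_\zeta(t,\psi_\tau)Y(\tau)=Y(\tau+t)\,G(\tau+t)^{1/2}G(\tau)^{-1/2}.
\]
The product of the last two factors has all singular values at least $1$ and
determinant $e^u$, so its norm is at most $e^u$. Write
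$\Phi=\Phi_\eps(t,\psi_\tau)$ and $Y=Y(\tau)$, and let $C_t$ denote constants
depending only on $t$ and $\sup\|S\|$. Since $\|\Phi_\zeta-\Phi_\eps\|\le C_ty$
at time $t$,
\begin{equation}\label{eq:PhiY}
\|\Phi Y\|_F\le e^u\sqrt{\kappa(\tau+t)}+C_ty\sqrt{\kappa(\tau)} .
\end{equation}

The matrix $V=(Y,\bar Y)$ has $2(m-r)$ columns and satisfies
$V^*iJV=\diag(1,-1)$. The real symplectic matrix $\Phi$ has orthonormal right
singular vectors $e_1,\dots,e_m$, $Je_1,\dots,Je_m$, with $e_j$ belonging to
$\sigma_j(\Phi)$. Split $V=V_1+V_2+V_0$ by projecting onto the span of
$e_1,\dots,e_{r+1}$, onto its image under $J$, and onto the remaining subspace.
Then
\[
\diag(1,-1)=V_1^*iJV_2+V_2^*iJV_1+V_0^*iJV_0 .
\]
The rank of $V_0$ is at most $2(m-r)-2$. Applying the identity to a unit vector
in its kernel gives $1\le2\|V_1\|\|V_2\|$. Since $\Phi$ is real and
$\|V_1\|\le\|\Phi V\|/\sigma_{r+1}(\Phi)$, we obtain
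\[
\sigma_{r+1}(\Phi)\le2\|\Phi V\|\|V\|\le4\|\Phi Y\|_F\|Y\|_F .
\]
Insert (\ref{eq:PhiY}), multiply by $e^{-u}$, and use $1-e^{-u}\le u$ and
$\|\Phi\|\le C_t$. This yields
\[
\sigma_{r+1}\big(\Phi_\eps(t,\psi_\tau)\big)\le2\kappa(\tau)+2\kappa(\tau+t)
+C_t\big(y\kappa(\tau)+u\big).
\]
Integrate over $0\le\tau\le t_*-t$ and apply (\ref{eq:kappa}). Then average
over $\psi$, divide by $t_*$, and let $t_*\to\infty$. The result is
\[
\E_\psi\,\sigma_{r+1}\big(\Phi_\eps(t,\psi)\big)\le(4+C_ty)\,\ell(\eps+iy)/y .
\]
Integrating over $Z_r$, using (\ref{eq:ell}), and letting $y\to0$ proves the
lemma.
\end{proof}

\subsection{The Coupling between Normal and Tangential Deviations}

The integrals (\ref{eq:vT}) contain the small divisors. We avoid them by
passing to a boundary value problem whose dependence on $\zeta$ has a definite
sign. The last step is Kolmogorov's argument for conjugate functions
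\cite{K25}. Fractional moments play a similar role in localization theory
\cite{AM93}.

\begin{lemma}\label{lem:coupling}
For every $\psi$ and $t\ge1$ there is an $s\times s$ matrix $W(\eps)$ with
\begin{equation}\label{eq:Wmoment}
\int_{-1}^1\big(\|W(\eps)\|/t\big)^{1/2}\,d\eps\le C,
\end{equation}
where $C$ depends only on $s$ and $\sup\|B\|$, and with the following
property. For every $\xi\in\C^s$, (\ref{eq:var}) has a complex solution
$(\alpha,z,\xi)$ such that
\[
\alpha(0)=0,\qquad \alpha(t)=\Big(\eta t+\int_0^tA\,d\tau+W\Big)\xi,\qquad
|z(0)|^2+|z(t)|^2\le2\|W\||\xi|^2 .
\]
\end{lemma}

\begin{proof}
For $\im\zeta\ge0$ consider the problem
\[
\dot z=J[(S+\zeta)z+B\xi],\qquad z(0)\in E_+,\quad z(t)\in E_- .
\]
The boundary conditions give $h(z(0))=|z(0)|^2$ and $h(z(t))=-|z(t)|^2$. If
$\xi=0$, then $h$ is nondecreasing by (\ref{eq:energy}), which forces $z=0$.
Hence the problem has a unique solution for each $\xi$, and this solution is
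holomorphic in $\zeta$ near the closed upper half-plane. Define
$W(\zeta)\xi=\int_0^tB^Tz\,d\tau$. Integrating (\ref{eq:energy}) gives
\begin{equation}\label{eq:herglotz}
2\im(\xi^*W\xi)=|z(0)|^2+|z(t)|^2+2y\int_0^t|z|^2\,d\tau .
\end{equation}
For $y=0$, this and the first equation of (\ref{eq:var}) give the required
solution.

Now let $|\xi|=1$, $f(\zeta)=\xi^*W(\zeta)\xi/t$ and $b=\sup\|B\|$. By
(\ref{eq:herglotz}), $\im f\ge0$. At $\zeta=i$, the same identity and the
Cauchy--Schwarz inequality give
\[
\int_0^t|z|^2\le t|f(i)|\le b\sqrt t\,\Big(\int_0^t|z|^2\Big)^{1/2},
\]
so $|f(i)|\le b^2$. The function $g=(1-if)^{1/2}$ is holomorphic with
$|\arg g|\le\pi/4$, and $|f|^{1/2}\le|g|\le\sqrt2\re g$. A positive harmonic
function dominates the Poisson integral of its boundary values. Therefore
\[
\int_\R\frac{|f(\eps)|^{1/2}\,d\eps}{\pi(1+\eps^2)}\le\sqrt2\re g(i)
\le\sqrt{2(1+b^2)} .
\]
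By polarization, the entries of $W/t$ are fixed linear combinations of
finitely many such functions $f$. This proves (\ref{eq:Wmoment}).
\end{proof}

\subsection{Tori with Vanishing Lyapunov Exponents}
\label{sect:stable}

We now prove Theorem~\ref{th:main}(a). Call a family $X_t$ \emph{tame} if
$\Prob(\eps\in Z_0,\ X_t>R)\le CR^{-\gamma}$ for all $t,R\ge1$, with constants
as in the theorem. Sums, products and fixed positive powers of tame families
are tame.

By Lemma~\ref{lem:kotani} with $r=0$, $\|\Phi\|$ is tame. (If $m=0$, then
$\Phi$, $v$ and $W$ are absent, and we put $\|\Phi\|=1$.) By
Lemma~\ref{lem:coupling} there is a tame $K$ such that every $\xi$ is the
action component of a solution with
\begin{equation}\label{eq:special}
|\alpha(0)|,\ |\alpha(t)|\le Kt|\xi|,\qquad |z(0)|,\ |z(t)|\le K\sqrt t\,|\xi| .
\end{equation}
According to (\ref{eq:M}),
\[
Jv\xi=\Phi^{-1}z(t)-z(0),\qquad T\xi=\alpha(t)-\alpha(0)-v^Tz(0).
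\]
Since $\|\Phi^{-1}\|=\|\Phi\|\ge1$, it follows that
\begin{equation}\label{eq:vTbounds}
\|v\|\le2K\|\Phi\|\sqrt t,\qquad \|T\|\le\big(2K+2K^2\|\Phi\|\big)t .
\end{equation}
So the first three numbers in (\ref{eq:four}) are tame.

For the fourth we use $\eta$. By (\ref{eq:vT}), $\det(T/t)$ is a monic
polynomial of degree $s$ in $\eta$. For any $a\in\C$ we have
$\E_\eta|\eta-a|^{-1/2}\le2$, so H\"older's inequality gives
\begin{equation}\label{eq:det}
\E_\eta|\det(T/t)|^{-1/(2s)}\le2 .
\end{equation}
Thus $t\|T^{-1}\|\le\|T/t\|^{s-1}/|\det(T/t)|$ is tame.
Lemma~\ref{lem:block} shows that $t^{p_k}\Sigma_k$ and its reciprocal are
tame, and Lemma~\ref{lem:frame} gives (\ref{eq:maina}). \qed

\subsection{Unstable Tori}

We turn to Theorem~\ref{th:main}(b), and let $\eps\in Z_r$ with $r\ge1$. By
Oseledec's theorem \cite{O68}, for almost every $\psi$ there is an invariant
splitting $\R^{2N}=E^c\oplus E^h$, measurable in $(\eps,\psi)$. Here $E^c$
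carries the zero LEs, $E^h$ carries the $2r$ nonzero ones, and each is the
symplectic complement of the other. The space $E^h$ is spanned by solutions
that decay in one direction of time. These have $\xi=0$, so they do not depend
on $\eta$, and neither does the splitting. The tangent vectors $(\alpha,0,0)$
are constant solutions, so they lie in $E^c$.

Extend the standard basis of the tangent space measurably to a symplectic
basis of $E^c$, and choose a measurable symplectic basis of $E^h$. The
resulting change of coordinates leaves the tangent vectors unchanged. It also
leaves $\xi$ unchanged, because $\xi$ is given by symplectic products with
them. The norms of this change and of its inverse are tight at both ends of
the orbit, since the distribution of $\psi_t$ does not depend on $t$.

In the new coordinates $M$ becomes $M_c\oplus M_h$. The block $M_c$ is
symplectic and fixes the tangent vectors, so it has the form (\ref{eq:M}),
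with entries $\Phi_c$, $v_c$, $T_c$. The parameter $\eta$ enters $M$ only
through the term $(\eta t\xi,0,0)$, so it enters $M_c$ only by adding $\eta t$
to $T_c$. We claim that the numbers (\ref{eq:four}) for $M_c$ are tight. For
$t$ in a bounded interval, everything except $t\|T_c^{-1}\|$ is obviously
tight, so in the first estimate below we may let $t\to\infty$.

On the quotient of $\{\xi=0\}$ by the tangent space, the change of coordinates
turns $\Phi$ into $\Phi_c\oplus M_h$. If $r<m$, Lemma~\ref{lem:kotani}
therefore shows that
\[
\min\{\sigma_r(M_h),\|\Phi_c\|\}\le\sigma_{r+1}(\Phi_c\oplus M_h)
\]
is tight. The unstable Oseledec subspace has dimension $r$ and is expanded
exponentially, so
\begin{equation}\label{eq:Mh}
\sigma_r(M_h)/t\to\infty\quad\text{in probability.}
\end{equation}
Hence $\|\Phi_c\|$ is tight. If $r=m$, this block is absent.

Next take the solutions of Lemma~\ref{lem:coupling} and project them onto
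$E^c$. Write each as $(\alpha,0,0)+(0,z,\xi)$. The first term is unaffected by
the projection and by the change of coordinates. The second has size
$\sqrt t\,|\xi|$ at times $0$ and $t$, up to a tight factor. So the projected
solutions have the same $\xi$ and satisfy (\ref{eq:special}) with a tight $K$.
The estimates (\ref{eq:vTbounds}) and (\ref{eq:det}) now apply to $M_c$, which
proves the claim.

By Lemma~\ref{lem:block}, the singular values of $M_c$ have the orders listed
in (\ref{eq:center}). By (\ref{eq:Mh}) and the pairing of symplectic singular
values, they occupy positions $r+1,\dots,2N-r$ among those of $M_c\oplus M_h$
with probability tending to one. For bounded $t$, (\ref{eq:center}) is
trivial. This proves (\ref{eq:center}), and (\ref{eq:mainb}) follows from
Lemma~\ref{lem:frame}. \qed

\subsection{The Case of Symplectic Maps}

Let $H$ have period one in time, and consider the time-one maps of
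$H_{\eps,\eta}$. The initial phase of the forcing is now fixed. Changing it
shifts $\theta$, which remains uniformly distributed, and multiplies $M(t)$ on
both sides by matrices that are bounded together with their inverses. The
estimates of the singular values are therefore unaffected, and
Theorem~\ref{th:main} holds for these maps at integer $t$.

\section{Behavior of the GALI for Individual Elliptic Tori}
\label{sect:elliptic}

Theorem~\ref{th:main} does not identify the exceptional parameters. More can
be said for an autonomous system with constant normal frequencies, that is,
with $S=\diag(\beta_1,\dots,\beta_m,\beta_1,\dots,\beta_m)$. In this section
$\eps=\eta=0$.

Identify $z$ with the complex vector with components $z_j-iz_{m+j}$. Then $J$
acts as multiplication by $i$, and $\Phi$ as $\diag(e^{i\beta_jt})$. The
coupling $B$ becomes a set of $m$ functions with values in $\C^s$,
\[
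b_j(\theta)=\sum_{n\in\mathbb Z^s}b_{jn}e^{in\cdot\theta}.
\]
The small divisors are $\delta_{jn}=n\cdot\omega-\beta_j$. Equation
(\ref{eq:vT}) reads
\begin{equation}\label{eq:complex}
v_j(t)=\int_0^te^{-i\beta_j\tau}b_j(\theta+\omega\tau)\,d\tau,\qquad
T(t)=\int_0^tA\,d\tau+\re\sum_j i\int_0^t\overline{\dot v_j}\,v_j^T\,d\tau .
\end{equation}

\subsection{A Square Root Condition}

The usual elimination of the coupling divides $b_{jn}$ by $\delta_{jn}$. For
the GALIs, the square root of the divisor is enough.

\begin{theorem}\label{th:sqrt}
Suppose that
\begin{equation}\label{eq:sqrt}
\sum_{j,n}|b_{jn}|\big(1+|\delta_{jn}|^{-1/2}\big)<\infty,
\end{equation}
where terms with $b_{jn}=0$ are omitted. Suppose also that the effective twist
\[
T_\infty=\E_\theta A+\re\sum_{j,n}\frac{\overline{b_{jn}}\,b_{jn}^T}{\delta_{jn}}
\]
is invertible. Let the initial vectors $w_1,\dots,w_k$ all have $\xi\ne0$, and
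let the last $k$ rows of the matrix $(w_1,\dots,w_k)$ be linearly independent.
Then, for every $\theta$, $t^{p_k}\GALI_k(t)$ stays between two positive
constants for all $t\ge1$.
\end{theorem}

\begin{proof}
The mode $n$ contributes to $v_j$ at most
$|b_{jn}|\min\{t,2/|\delta_{jn}|\}\le|b_{jn}|\sqrt{2t/|\delta_{jn}|}$. By
dominated convergence, $v/\sqrt t\to0$.

A pair of modes with divisors $\delta=\delta_{jn}$ and $\delta'=\delta_{jn'}$
enters $T$ through
\[
\int_0^t\!\!\int_0^\tau e^{-i\delta\tau+i\delta'\tau'}\,d\tau'\,d\tau .
\]
Integrating first in one variable or in the other bounds this by
$2t/\max\{|\delta|,|\delta'|\}\le2t/\sqrt{|\delta\delta'|}$. After division by
$t$ it tends to $1/(i\delta)$ if $n=n'$. If $n\ne n'$, then
$\delta\ne\delta'$ and it tends to $0$. Dominated convergence and the unique
ergodicity of the linear flow give $T/t\to T_\infty$. Thus
Lemma~\ref{lem:block} applies for large $t$, with a fixed $K$.

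The matrix $M/t$ converges to the map $(\alpha,z,\xi)\mapsto(T_\infty\xi,0,0)$.
So the span of its first $s$ right singular vectors converges to the
$\xi$-space. By symplectic pairing, the span of the last $s$ converges to the
$\alpha$-space. It follows that
\[
M=U(t)\diag(t^{-1},1,t)\,O(t),
\]
with blocks of sizes $s,2m,s$. Here $U$ and $U^{-1}$ are bounded, and $O(t)$ is
orthogonal and tends to the identity. Each $|Mw_j|$ is therefore of exact
order $t$. The volume spanned by the $Mw_j$ is at most a constant times
$t^{\min\{k,s,2N-k\}}$. The minor formed by the last $k$ rows of
$\diag(t^{-1},1,t)O(t)(w_1,\dots,w_k)$ gives a lower bound of the same order.
Since $k-\min\{k,s,2N-k\}=p_k$, the theorem follows for large $t$, and by
continuity for all $t\ge1$.
\end{proof}

\subsection{An Illustrative Counterexample}

Let $s\ge2$ and $m=1$, and let $\omega$ be Diophantine:
$|n\cdot\omega|\ge c_0|n|^{-\chi}$ for $n\ne0$, where $|n|=\sum|n_j|$.
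Consider the analytic Hamiltonian
\begin{equation}\label{eq:example}
H=\omega\cdot I+\frac a2|I|^2+\frac\beta2|z|^2
+I_1\big(z_1\re b(\theta)-z_2\im b(\theta)\big),\qquad a\ne0,
\end{equation}
where $b=\sum b_ne^{in\cdot\theta}$ and $|b_n|\le Ce^{-\rho|n|}$ for some
$\rho>0$. Put $\delta_n=n\cdot\omega-\beta$. The normal motion is a rotation,
and all LEs of the torus vanish. The law (\ref{eq:powerlaw}) predicts that
$\GALI_2$ is constant and that $\GALI_{s+1}\propto t^{-1}$.

\begin{theorem}\label{th:counter}
Suppose that, along a sequence $n_l$, we have $0<|\delta_{n_l}|\to0$ and
$|b_{n_l}|=|\delta_{n_l}|^{\mu+o(1)}$, with $0\le\mu<\frac12$. Then there are
times $t_l,t_l'\to\infty$ such that, for every $\theta$ and almost every
initial frame,
\[
\max_{t_l\le t\le t_l^2}\GALI_2(t)\le t_l^{-(1-2\mu)+o(1)},\qquad
\GALI_{s+1}(t_l')\ge(t_l')^{-\frac{4\mu}{1+2\mu}-o(1)} .
\]
Both inequalities contradict (\ref{eq:powerlaw}).
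\end{theorem}

\begin{proof}
Write $\delta=\delta_{n_l}$ and $c=|b_{n_l}|$, and set
\[
t_l=2\pi/|\delta|,\qquad t_l'=c^{-1}|\delta|^{-1/2}=|\delta|^{-1/2-\mu+o(1)} .
\]
Passing to a subsequence, we may assume that $t_l'\ge e^l$. For large $l$ we
have $1/c\le t_l'\le t_l$. Only the first column of $v$ is nonzero, and we
regard it as a complex number. By (\ref{eq:complex}), $T$ equals $at$ times
the identity, plus $\Gamma=\re\, i\int_0^t\overline{\dot v}\,v\,d\tau$ in the
$(1,1)$ entry.

Let $t_l'\le t\le t_l^2$ and $\Lambda=(\ln t)^\chi$. Then $|n_l|\le C\ln t$ and
$|\delta|\le2\pi t^{-1/2}$. If $n\ne n_l$ and $|n|\le(2/\rho)\ln t$, the
Diophantine condition gives
\[
|\delta_n|\ge|(n-n_l)\cdot\omega|-|\delta|\ge1/(C\Lambda).
\]
The coefficients with larger $|n|$ have total size $O(1/t)$. So $v=v_0+v_1$,
where $v_0$ is the contribution of the mode $n_l$, and $v_1=O(\Lambda)$ on
$[0,t]$. Both $\dot v_0$ and $\dot v_1$ are bounded. In $\Gamma$, integrate the
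term $\overline{\dot v_1}v_0$ by parts. All terms involving $v_1$ are then
$O(t\Lambda)$, and we find
\begin{equation}\label{eq:Gamma}
\Gamma=c^2\,\frac{\delta t-\sin\delta t}{\delta^2}+O(t\Lambda),\qquad
|v|=\frac{2c\,|\sin(\delta t/2)|}{|\delta|}+O(\Lambda).
\end{equation}

For $t_l\le t\le t_l^2$ this gives
$|\Gamma|/t\ge c^2/(3|\delta|)=t_l^{1-2\mu+o(1)}$. All other entries of $M$ are
$O(t)$. Hence every initial vector with $\xi_1\ne0$ is mapped to within an
angle $O(t/|\Gamma|)$ of the $\alpha_1$ axis. This proves the first
inequality.

At $t=t_l'$ we have $\delta t\to0$ and $c^2|\delta|t^2=1$. So
(\ref{eq:Gamma}) gives $\Gamma=O(t\Lambda)$ and $|v|\ge ct/3$, and
$\sigma_1=O(t\Lambda)$. Consider the minor of $M$ with rows
$\alpha_1,\dots,\alpha_s,z_i$ and columns $\xi_1,\dots,\xi_s,z_j$. With $v$
regarded again as a real vector, it equals
\[
\pm(at)^{s-1}\big[(at+\Gamma)\Phi_{ij}-(\Phi Jv)_i\,v_j\big].
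\]
For suitable $i,j$ the last product has modulus at least
$|v|^2/2\ge c^2t^2/18$. This dominates $t\Lambda$, because
$c^2t=|\delta|^{\mu-1/2+o(1)}$ grows like a power of $t$. Thus
$\sigma_1\cdots\sigma_{s+1}\ge c^2t^{s+1}/C$, and
\[
\Sigma_{s+1}\ge c^2\Lambda^{-s-1}/C=t^{-4\mu/(1+2\mu)+o(1)} .
\]
Apply Lemma~\ref{lem:frame} with $R=l^{2/\gamma}\le(\ln t_l')^{2/\gamma}$. The
Borel--Cantelli lemma then gives the second inequality for almost every frame.
\end{proof}

Theorem~\ref{th:counter} has three consequences.

\paragraph{A sharp threshold.} Take $b_n=e^{-\rho|n|}$ with no $\delta_n$ equal
to zero, and put $\nu=\limsup_{|n|\to\infty}|n|^{-1}\ln(1/|\delta_n|)$. If
$\nu<2\rho$, Theorem~\ref{th:sqrt} gives (\ref{eq:powerlaw}) for all but at
most two values of $a$. If $\nu>2\rho$, Theorem~\ref{th:counter} applies with
$\mu=\rho/\nu$, and the law fails for every $a\ne0$.

\paragraph{Generic failure.} The $\beta$ for which $0<|\delta_n|<e^{-|n|^2}$
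for infinitely many $n$ form a residual subset of $\R$, because the numbers
$n\cdot\omega$ are dense. With $b_n=e^{-\rho|n|}$ they have $\mu=0$. Shifting
$\beta$ and $a$ is exactly the family (\ref{eq:family}). So the exceptional
values of $\eps$ in Theorem~\ref{th:main}(a), although of measure zero, can be
generic in the sense of Baire.

\paragraph{Optimality of the square root.} For such a $\beta$ and any
$0<\mu<\frac12$, put $b_n=|\delta_n|^\mu$ for those $n$, and $b_n=0$
otherwise. Then $\sum|b_n||\delta_n|^{-\mu'}<\infty$ for every $\mu'<\mu$, yet
the law fails for every $a\ne0$. So the exponent $\frac12$ in (\ref{eq:sqrt})
cannot be lowered.

\section{Applications}
\label{sect:appl}

\subsection{Slopes of the GALI Curves of a Single Orbit}

In practice the exponents $p_k$ are read from a log--log plot for one orbit
and one choice of initial vectors. Theorem~\ref{th:main} justifies this.

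\begin{corollary}\label{cor:slope}
The following hold for almost every $\eps\in Z_0$, $\eta$, $\psi$ and initial
frame.

(a) We have
$(\ln t)^{-2/\gamma}\le t^{p_k}\GALI_k(t)\le(\ln t)^{2/\gamma}$ for all
$t\ge e$ outside a set on which $\int dt/t$ is finite.

(b) The least squares slope of $\ln\GALI_k$ against $u=\ln t$ on
$0\le u\le U$ tends to $-p_k$ as $U\to\infty$.
\end{corollary}

\begin{proof}
By (\ref{eq:maina}), the inequalities in (a) fail at time $t$ with probability
at most $C(\ln t)^{-2}$. This is integrable with respect to $dt/t$, and
Fubini's theorem gives (a).

For (b), let $F(u)=\ln(t^{p_k}\GALI_k(t))$. By (\ref{eq:maina}), the mean of
$|F(u)|$ on $\{\eps\in Z_0\}$ is bounded in $u$. So
$\int_0^\infty|F|(1+u)^{-3/2}du$ is almost surely finite. The error of the
slope is $12U^{-3}\int_0^U(u-U/2)F\,du$, which is therefore $O(U^{-1/2})$.
\end{proof}

\subsection{Determining the Dimension of a Torus}

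For a torus with vanishing LEs, let $\hat s(t)$ be the largest $k\le N$ with
$\GALI_k(t)>t^{-1/2}$. Taking $R$ of order $\sqrt t$ in (\ref{eq:maina}) gives
\[
\Prob\big(\eps\in Z_0,\ \hat s(t)\ne s\big)\le Ct^{-\gamma/2},
\]
uniformly in the frequencies. In contrast, for the system (\ref{eq:example})
with $\mu=0$ we get $\hat s=1$ at the times $t_l$, since
$\GALI_k\le\GALI_2$, and $\hat s=s+1$ at the times $t_l'$.

On an unstable torus the exponential factors hide the powers of $t$. They
cancel in the ratios
\[
D_k(t)=\frac{\GALI_{k-1}(t)\,\GALI_{k+1}(t)}{\GALI_k(t)^2}.
\]

\begin{corollary}\label{cor:ratio}
On $Z_r$, for any $r\ge0$ and $r<k\le N$,
\[
D_k(t)\asymp\begin{cases}t^{-1}&\text{if }k=r+s<N,\\
t^{-2}&\text{if }k=r+s=N,\\ 1&\text{otherwise.}\end{cases}
\]
With probability tending to one, $r+s$ is the largest $k\le N$ with
$D_k<t^{-1/2}$. Likewise, $r$ is the largest $k\le N$ with $D_k<t^{-3}$, or
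zero if there is no such $k$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:frame} gives $D_k\asymp\sigma_{k+1}/\sigma_k$. Now use
(\ref{eq:center}), which also holds for $r=0$ by Sect.~\ref{sect:stable}. For
$r\ge1$, $D_r\asymp t/\sigma_r$ decays exponentially.
\end{proof}

Thus the GALIs at a single large time determine both the dimension of the
torus and the number of its unstable directions.

\section{Summary}
\label{sect:summary}

We studied the GALIs on an $s$-dimensional invariant torus, keeping the normal
motion and its coupling to the tangential one. For almost every member of the
family (\ref{eq:family}) there are two possibilities. If all LEs vanish, then
\[
\GALI_k(t)\asymp t^{-p_k},
\]
with error probabilities that are uniform in time and in the frequencies. If
$r\ge1$ of the LEs are positive, then
\[
\GALI_k(t)\asymp t^{\min\{k-r,\,s,\,2N-r-k\}}\,
\frac{\sigma_1\cdots\sigma_r}{\sigma_1^k},\qquad r\le k\le2N-r .
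\]
In both cases the ratios $D_k$ recover $r$ and $s$. These statements hold for
autonomous systems, for periodically or quasiperiodically forced ones, and for
time-one maps.

The two laws are statements in probability, and they do not decide the
behavior at one prescribed parameter value. For an elliptic torus with
constant normal frequencies and invertible effective twist, the square root
condition (\ref{eq:sqrt}) does so, at all times. The example
(\ref{eq:example}) shows that its exponent is optimal, and that the power laws
can fail for a residual set of normal frequencies. All our results concern the
exact variational equations along the torus, and do not address the effect of
numerical errors.

\end{document}
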